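\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Rnu}{{\mathcal R}_\nu}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Products of eigenfunctions via Fourier series]
{Pointwise products of Laplacian eigenfunctions\\ via Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu, Sogge and Steinerberger proved that a product of a fixed number of the
first $n$ Laplacian eigenfunctions on a closed manifold is approximated,
uniformly and up to an error $\e$, by its expansion in the first
$O(n^{1+\delta}\e^{-\delta})$ eigenfunctions. We give an elementary proof.
It consists of one integration by parts, iterated, and the fact that degrees
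add when trigonometric polynomials are multiplied. It uses no Sobolev spaces,
elliptic estimates, $L^p$ eigenfunction bounds or parametrices, and it shows
at no extra cost that $O(n+\e^{-\delta})$ eigenfunctions suffice. For Dirichlet
eigenfunctions we show that the approximating space has to be changed, and we
give one that works.
\end{abstract}

\maketitle

\section{Introduction}

Throughout Sections 1--3, $(M,g)$ is a smooth, compact, connected Riemannian
manifold without boundary, of dimension $d$. We fix an orthonormal basis of
$L^2(M)$ made of smooth eigenfunctions,
$$-\Delta_g e_k=\la_k^2e_k,\qquad 0=\la_0<\la_1\le\la_2\le\cdots,$$
and we take for granted the crude form of Weyl's law,
\begin{equation}\label{weyl}
C^{-1}k^{1/d}\le\la_k\le Ck^{1/d},\qquad k\ge1 .
\end{equation}

How many eigenfunctions does it take to represent all the products $e_ie_j$
with $i,j\le n$ to a given accuracy? There are about $n^2/2$ of these products,
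but the density fitting methods of electronic structure theory succeed with
spaces of dimension proportional to $n$ (see Lu \& Ying \cite{LY}). After a
first bound by Lu \& Steinerberger \cite{LS}, it was shown by Lu, Sogge \&
Steinerberger \cite{LSS} that $n^{1+\delta}$ eigenfunctions are enough for every
$\delta>0$. They estimate high Sobolev norms of the product, using Leibniz's
rule, $L^p$ elliptic regularity and Sogge's $L^p$ bounds for eigenfunctions
\cite{Sogge88}, and then apply the Sobolev embedding theorem. Jin \cite{Jin}
extended their result to quasimodes.

It is also known that the coefficients of a product decay rapidly once the
frequency exceeds a fixed multiple of the frequencies of the factors. This was
proved by Burq, G\'erard \& Tzvetkov \cite[Lemma 2.6]{BGT} for three factors on
a surface, by Wyman \cite{W} for two factors with the sharp multiple, and by
Wyman, Xi \& Zhang \cite[\S3]{WXZ} for any number of factors. The proofs in
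\cite{BGT,WXZ} start from the oscillatory integral parametrix for smoothed
spectral projectors, and the one in \cite{W} uses the wavefront set of the
half-wave kernel. For analytic metrics the decay is exponential, by work of
Charron \& Pagano \cite{CP}.

The purpose of this note is to prove the theorem of \cite{LSS}, together with
this rapid decay, by calculus alone. In a coordinate patch an eigenfunction of
frequency $\la$ is almost orthogonal to every plane wave whose frequency is not
comparable to $\la$. So eigenfunctions of low frequency are locally
trigonometric polynomials of low degree, up to a negligible error. The same is
then true of their product, which is therefore almost orthogonal to every
eigenfunction of high frequency. The only result about eigenfunctions that this
argument quotes is \eqref{weyl}.

\section{Main Results}

Fix an integer $\ell\ge2$. For $n\ge1$ we consider the products
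\begin{equation}\label{h}
h=e_{j_1}\cdots e_{j_\ell},\qquad j_1,\dots,j_\ell\le n,
\end{equation}
and the error made by truncating their eigenfunction expansions,
$$\Rnu h=h-\sum_{k\le\nu}\langle h,e_k\rangle e_k
=\sum_{k>\nu}\langle h,e_k\rangle e_k .$$
Constants may depend on $(M,g)$, on $\ell$ and on any parameter shown as a
subscript. They never depend on $n$, $\nu$, $\e$ or the indices $j_s$.

The first statement contains Theorems 1 and 2 of \cite{LSS}, which treat
$\ell=2$ and general $\ell$ respectively.

\begin{theorem}\label{thm1}
There is an exponent $\sigma$, which may be taken to be $\ell+1$, such that for
all $\kappa\in\N$, all $\nu>n$ and all $h$ as in \eqref{h},
\begin{equation}\label{main}
\|\Rnu h\|_{L^2(M)}+\|\Rnu h\|_{L^\infty(M)}\le C_\kappa\,n^\sigma(n/\nu)^\kappa .
\end{equation}
Moreover, for each $\delta>0$ there is a $C_\delta$ such that, for $\e\in(0,1)$,
\begin{equation}\label{maineps}
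\|\Rnu h\|_{L^\infty(M)}<\e\qquad\text{whenever }\ \nu\ge C_\delta\,n^{1+\delta}\e^{-\delta}.
\end{equation}
\end{theorem}

We obtain it together with the following sharper statement, which can also be
deduced from \cite{WXZ}.

\begin{theorem}\label{thm2}
There is an integer $A$, depending only on $(M,g)$ and $\ell$, such that for all
$N\in\N$ and all $h$ as in \eqref{h},
\begin{equation}\label{sharp}
\|\Rnu h\|_{L^\infty(M)}\le C_N\,\nu^{-N}\qquad\text{whenever }\ \nu\ge An .
\end{equation}
In particular, $\nu\ge An+C_\delta\e^{-\delta}$ suffices in \eqref{maineps}.
\end{theorem}

Both theorems come from a single lemma. Near any point of $M$, choose coordinates
in which the metric is Euclidean at that point. A small enough neighborhood $U$
is then identified with an open subset of $(-\pi,\pi)^d$ on which
\begin{equation}\label{chart}
\tfrac12|\xi|^2\le|\xi|_g^2:=\sum_{r,s}g^{rs}(x)\xi_r\xi_s\le2|\xi|^2,
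\qquad \xi\in\R^d .
\end{equation}
On such a patch we write $w_\xi(x)=\exp(i\,x\cdot\xi)$.

\begin{lemma}\label{lem}
Let $U$ be as above and $a\in C_c^\infty(U)$. Suppose that $-\Delta_gu=\la^2u$
on $M$, with $\la\ge0$ and $\|u\|_{L^2(M)}=1$. If $\xi\in\R^d$ is such that
$$\tau:=\max(\la,|\xi|)\ge1\qquad\text{and}\qquad\min(\la,|\xi|)\le\tau/2,$$
then for every $N\in\N$
$$\Bigl|\int_U u\,a\,w_\xi\,dV_g\Bigr|\le C_{a,N}\,\tau^{-N}.$$
\end{lemma}

The lemma is a form of the familiar principle that a solution of a differential
equation concentrates in phase space where the symbol vanishes. The device used
to prove it, dividing the amplitude by the symbol and iterating, is taken from
the proof of \cite[Theorem 8.3.1]{H}. Our contribution is the observation that
this lemma, used once for $|\xi|\ge2\la$ and once for $|\xi|\le\la/2$, is all
that the theorems require.

\section{Proofs}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

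Cover $M$ by finitely many patches satisfying \eqref{chart} and fix a subordinate
smooth partition of unity. Let $\varphi\in C_c^\infty(U)$ be one of its members,
and fix $\chi\in C_c^\infty(U)$ equal to $1$ on $\supp\varphi$.

\smallskip\noindent
\emph{Step 1: eigenfunctions are locally trigonometric polynomials.}
Let $\La\ge\max(1,\la_j)$. Regard $\chi e_j$ as a smooth function on the torus
$\R^d/2\pi\Z^d$ and expand it in a Fourier series:
$$\chi e_j=\sum_{\xi\in\Z^d}c_\xi w_\xi,\qquad
c_\xi=\int_U e_j\,a\,w_{-\xi}\,dV_g,\qquad a=\frac{\chi}{(2\pi)^d\sqrt{\det g}} .$$
By Cauchy--Schwarz, $|c_\xi|\lesssim1$ for all $\xi$. By Lemma \ref{lem},
$|c_\xi|\lesssim_N|\xi|^{-N-d}$ when $|\xi|>2\La$. Hence
\begin{equation}\label{trig}
|e_j-T_j|\lesssim_N\La^{-N}\ \text{ on }\supp\varphi,
\qquad\text{where }\ T_j=\sum_{|\xi|\le2\La}c_\xi w_\xi .
\end{equation}
Since $T_j$ has $O(\La^d)$ bounded terms, both $T_j$ and $e_j$ are $O(\La^d)$ on
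$\supp\varphi$. These supports cover $M$, so taking $\La=\max(1,\la_j)$ and using
\eqref{weyl} gives
\begin{equation}\label{sup}
\|e_j\|_{L^\infty(M)}\lesssim 1+j .
\end{equation}

\smallskip\noindent
\emph{Step 2: degrees add.}
We claim that
\begin{equation}\label{coef}
|\langle h,e_k\rangle|\lesssim_N\la_k^{\ell d-N}
\qquad\text{if }\ \la_k\ge4\ell\max(1,\la_n).
\end{equation}
Apply Step 1 to each factor of $h$ with $\La=\la_k/(4\ell)$, and put
$T=T_{j_1}\cdots T_{j_\ell}$. Replacing one factor at a time, we get from
\eqref{trig} that $|h-T|\lesssim_N\La^{(\ell-1)d-N}$ on $\supp\varphi$.
Multiplied out, $T$ is a sum of $O(\La^{\ell d})$ terms $c\,w_\xi$ with
$|c|\lesssim1$ and
$$|\xi|\le2\ell\La=\la_k/2 .$$
Lemma \ref{lem}, with $u=\overline{e_k}$ and $a=\varphi$, applies to each of these
terms. Therefore
$$\Bigl|\int\varphi\,h\,\overline{e_k}\,dV_g\Bigr|
\lesssim_N\La^{(\ell-1)d-N}+\La^{\ell d}\la_k^{-N}\lesssim_N\la_k^{\ell d-N},$$
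and summing over the partition of unity proves \eqref{coef}.

\smallskip\noindent
\emph{Step 3: summation.}
By \eqref{weyl} there is an integer $A$ such that the condition in \eqref{coef}
holds for all $k>An$. For these $k$, since $N$ is arbitrary, \eqref{weyl},
\eqref{sup} and \eqref{coef} give
$$|\langle h,e_k\rangle|\,\|e_k\|_{L^\infty}\lesssim_N k^{-N-1}.$$
Summing over $k>\nu$ proves \eqref{sharp}. Given $\delta>0$, take $N\ge1/\delta$.
Then $C_N\nu^{-N}<\e$ as soon as $\nu>C_N^{1/N}\e^{-\delta}$, which proves the
last assertion of Theorem \ref{thm2} and hence \eqref{maineps}.

In \eqref{main} it is enough to bound the $L^\infty$ norm, because $M$ has finite
volume. For $\nu\ge An$ the bound follows from \eqref{sharp} with $N=\kappa$.
For $n<\nu<An$ we have $(n/\nu)^\kappa\ge A^{-\kappa}$, while \eqref{sup} gives
$\|h\|_{L^2}\lesssim n^{\ell-1}$ and thus
$$\|\Rnu h\|_{L^\infty}\le\|{\mathcal R}_{An}h\|_{L^\infty}
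+\sum_{\nu<k\le An}\|h\|_{L^2}\|e_k\|_{L^\infty}\lesssim n^{\ell+1}.$$
This proves \eqref{main}. \qed

\subsection{Proof of Lemma \ref{lem}}

For smooth $b$ supported in $\supp a$, put $I(b)=\int u\,b\,w_\xi\,dV_g$. With
$\phi(x)=x\cdot\xi$, the product rule gives
$$(\Delta_g+\la^2)(b\,w_\xi)=(p\,b+Lb)\,w_\xi,$$
where
$$p=\la^2-|\xi|_g^2,\qquad
Lb=\Delta_gb+2i\,g(\nabla\phi,\nabla b)+i(\Delta_g\phi)\,b .$$
Multiply by $u$ and integrate by parts. Since $(\Delta_g+\la^2)u=0$, we find that
$I(pb+Lb)=0$.

By \eqref{chart}, $p\ge\tau^2/2$ if $\tau=\la$, and $p\le-\tau^2/4$ if
$\tau=|\xi|$. We may therefore replace $b$ by $b/p$, which yields
$$I(b)=I(Sb),\qquad Sb:=-L(b/p).$$
On $\supp a$, each $x$-derivative of $p$ is $O(\tau^2)$ and $|p|\ge\tau^2/4$, so
$1/p$ and each of its derivatives is $O(\tau^{-2})$. The coefficients of $L$ and
each of their derivatives are $O(\tau)$. Thus $S$ does not enlarge supports, and
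$\|Sb\|_{C^m}\le C_{a,m}\,\tau^{-1}\|b\|_{C^{m+2}}$ for all $m\ge0$. Iterating,
$$|I(a)|=|I(S^Na)|\le\operatorname{vol}(M)^{1/2}\,\|S^Na\|_{C^0}
\le C_{a,N}\,\tau^{-N}. \qed$$

\subsection{Some Remarks}

The proofs are now complete, and they do not depend on these remarks.

\smallskip\noindent
\emph{The threshold.} The number $2$ in \eqref{chart}, in Lemma \ref{lem} and in
\eqref{trig} can be replaced by any $K>1$. One then has
$|p|\ge(K^{-1}-K^{-2})\tau^2$, and \eqref{coef} holds for
$\la_k\ge K^2\ell\max(1,\la_n)$ with constants depending on $K$. For $\ell=2$
this is Wyman's threshold $(2+\e)\la_n$. Powers of a single exponential on a flat
torus show that the factor $\ell$ cannot be lowered.

\smallskip\noindent
\emph{The exponent $\sigma$.} The theorems of \cite{LSS} leave $\sigma$
unspecified, but their proofs give $s$ in $L^2$ and $s+\frac{d+1}{2d}$ in
$L^\infty$. Here $s\ge0$ is the exponent in the bound $\|h\|_{L^2}\lesssim n^s$
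that follows from H\"older's inequality and \cite{Sogge88}. These values can be
recovered as well. By Theorem \ref{thm2}, only the range $\nu<An$ matters. There
$\|\Rnu h\|_{L^2}\le\|h\|_{L^2}$, while Cauchy--Schwarz and the pointwise Weyl
bound $\sum_{k\le An}|e_k(x)|^2\lesssim n$ (see \cite[Chapter 4]{SoggeBook}) give
$\|\Rnu h\|_{L^\infty}\lesssim1+n^{1/2}\|h\|_{L^2}$. So the exponents $s$ and
$s+\frac12$ are admissible. The separate $H^{-1}$ theorem of \cite{LSS} depends
on the precise value of $s$, and we do not reprove it.

\smallskip\noindent
\emph{A shortcut through the trace theorem.} If one is willing to quote the theory
of Sobolev spaces, \eqref{main} also has a very short proof. Write
$\|f\|_{H^t}=\|(1-\Delta)^{t/2}f\|_{L^2}$. The function
$e_{j_1}\otimes\cdots\otimes e_{j_\ell}$ is a normalized eigenfunction on $M^\ell$
of frequency at most $\sqrt\ell\,\la_n$, and $h$ is its restriction to the
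diagonal, a point of view also taken in \cite{W}. Restriction to a closed
submanifold of codimension $c$ maps $H^{t+c/2}$ boundedly to $H^t$ for $t>0$
(see \cite[Chapter 4]{Taylor}). Hence
$\|h\|_{H^t}\lesssim_t\la_n^{t+(\ell-1)d/2}$, and
$$\|\Rnu h\|_{L^\infty}\lesssim\|\Rnu h\|_{H^d}
\le\la_\nu^{-\kappa d}\|h\|_{H^{d+\kappa d}}
\lesssim_\kappa n^{(\ell+1)/2}(n/\nu)^\kappa .$$
This keeps the Sobolev framework of \cite{LSS} and does not give Theorem
\ref{thm2}.

\section{Manifolds with boundary and domains}

Now let $M$ be compact and connected with nonempty smooth boundary, for instance
the closure of a smooth bounded domain in $\R^d$. Let $e_1,e_2,\dots$ be the
Dirichlet eigenfunctions, whose frequencies again satisfy \eqref{weyl}.

Theorem 5 in the arXiv version of \cite{LSS} asserts that \eqref{maineps} remains
true in this setting. That is not correct, even for $n=1$. Take $e_1$ positive in
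the interior and $h=e_1^2$. If \eqref{maineps} held for every $\delta$, then
$|\langle h,e_k\rangle|\le\|{\mathcal R}_{k-1}h\|_{L^2}$ would decay faster than
any power of $k$. Since $h$ vanishes on $\partial M$, Green's formula would give
$$\sum_k\la_k^2\,|\langle\Delta_gh,e_k\rangle|^2
=\sum_k\la_k^6\,|\langle h,e_k\rangle|^2<\infty,$$
which means that $\Delta_gh\in H^1_0(M)$. But $\Delta_gh=2|\nabla e_1|^2$ on
$\partial M$. This does not vanish identically, because the outward flux of
$\nabla e_1$ equals $-\la_1^2\int_Me_1\,dV_g\ne0$.

The abstract of \cite{LSS} claims only that some approximating space of small
dimension exists, and this is true. It suffices to use piecewise polynomials in
place of eigenfunctions.

\begin{theorem}\label{thmD}
Let $\delta>0$, $n\ge1$ and $\e\in(0,1)$. There is a space
$B\subset L^\infty(M)$ with $\dim B\le C_\delta\,n^{1+\delta}\e^{-\delta}$ such
that each product \eqref{h} of Dirichlet eigenfunctions is within $\e$ of $B$ in
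$L^\infty(M)$. In particular, the orthogonal projection onto $B$ satisfies
$\|h-\Pi_Bh\|_{L^2}\le\operatorname{vol}(M)^{1/2}\e$.
\end{theorem}

\begin{proof}
Here we use Leibniz's rule as in \cite{LSS}, and two standard estimates
\cite[Chapters 4 and 5]{Taylor}: the embedding
$\|u\|_{C^m}\lesssim_m\|u\|_{H^{m+d}}$, and
$\|u\|_{H^{m+2}}\lesssim_m\|\Delta_gu\|_{H^m}+\|u\|_{L^2}$ for smooth $u$
vanishing on $\partial M$. For $j\le n$ the second gives
$\|e_j\|_{H^{2r}}\lesssim_r\la_n^{2r}$ by induction on $r$, and the first then
gives $\|e_j\|_{C^m}\lesssim_m\la_n^{m+d+1}$. Consequently
$$\|h\|_{C^m}\lesssim_m\la_n^{m+\ell(d+1)} .$$

Cover $M$ by finitely many closed coordinate cubes, where those meeting
$\partial M$ have a face in $\partial M$. Cut each of them into $q^d$ equal
subcubes, and remove overlaps to obtain a partition of $M$ into $O(q^d)$ cells.
Let $B$ consist of the functions that agree on each cell with a polynomial of
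degree less than $m$ in the coordinates of its cube. Then $\dim B\lesssim_mq^d$,
and by Taylor's theorem $h$ is within $C_mq^{-m}\la_n^{m+\ell(d+1)}$ of $B$ in
$L^\infty$. The least positive integer $q$ for which this is below $\e$
satisfies, by \eqref{weyl},
$$q^d\lesssim_m n^{1+\ell(d+1)/m}\,\e^{-d/m}.$$
Taking $m\ge\ell(d+1)/\delta$ finishes the proof.
\end{proof}

\end{document}
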